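\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\F}{\mathsf F}
\newcommand{\av}[1]{\langle #1\rangle_B}

\title{Mean curvature flow for hybrid zones at all polynomial scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
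Etheridge, Freeman and Penington proved that hybrid zones in the spatial
$\Lambda$-Fleming-Viot process converge to mean curvature flow when the scaling exponent
satisfies $\beta<1/4$ and the width $\eps_n$ of the zone tends to zero more slowly than
$(\log n)^{-1/2}$. We prove convergence for every $\beta<1/2$ and for $\eps_n\to0$ at any
rate, provided only that selection is weak. The convergence holds in probability, has a
polynomial rate while the flow is smooth, and continues through singularities. The proof is
an induction on scales, which combines the symmetry of a flat zone with polynomial
approximation of the transition semigroup.
\end{abstract}

\tableofcontents

\section{Introduction}

The main result of this paper, Theorem~\ref{thm:main}, says that genetic drift does not stop
a hybrid zone from moving by mean curvature, however narrow the zone, as long as the
population density grows like some positive power of the size of the habitat.

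A hybrid zone is the band in which two genetically distinct populations meet and interbreed.
If it is maintained by selection against heterozygotes and the population is infinitely
dense, the frequency of one allele is modelled by the Allen-Cahn equation
\begin{equation}\label{AC}
\partial_tv=\Delta v+\eps^{-2}f(v),\qquad f(v)=v(1-v)(2v-1).
\end{equation}
The zone has width of order $\eps$, and as $\eps\to0$ it moves by mean curvature
\cite{Chen}. Etheridge, Freeman and Penington \cite{EFP} added genetic drift by means of the
spatial $\Lambda$-Fleming-Viot process with selection (SLFVS). In their scaling a
reproduction event has radius of order $n^{-\beta}$ and replaces a fraction of order
$n^{2\beta-1}$ of the local population. Their Theorem~1.8 gives convergence to mean
curvature flow when
\begin{equation}\label{old}
\beta<1/4,\qquad \eps_n\to0,\qquad (\log n)^{1/2}\eps_n\to\infty .
\end{equation}
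These conditions ensure that, with high probability, no two of the $e^{O(\eps_n^{-2})}$
lineages of the dual process coalesce. The model itself makes sense for all
$\beta\le1/2$ and all widths down to $n^{-\beta}$.

The method of \cite{EFP} has been carried over to other particle systems by Huang and
Durrett \cite{HD}. Hughes and Lin \cite{HL} extended the convergence of expected allele
frequencies to rough initial conditions and past singularities, again by approximating the
dual with a process that does not coalesce. Etheridge, Gooding and Letter \cite{EGL} found
regimes in which drift destroys the zone, and Becker, Etheridge and Letter \cite{BEL} ask
how strong drift can be before curvature flow is lost. For stochastic Ising models with long
range interactions, Katsoulakis and Souganidis \cite{KS} allow the width to be a
sufficiently small power of the microscopic scale. In these convergence results the noise is
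small enough to be treated as an error term.

That cannot be done in the range considered here. Measure distance in zone widths and time
in relaxation times. Curvature then moves the zone at speed $\eps_n$, while in two dimensions
drift changes the equation for the mean allele frequency by terms of order $n^{2\beta-1}$.
For $\beta$ near $1/2$, the second quantity can exceed any given power of the first. By
symmetry, drift gives a flat zone no net speed. We must show that its effect on a slightly
curved zone is small \emph{relative to the curvature}, over times in which the fluctuations
of the zone may be much larger than its width.

To do so we prove that the expected displacement of the zone is, to any polynomial accuracy,
a polynomial of bounded degree in its initial shape. A polynomial of bounded degree that is
small on a ball has a small derivative there. Since the displacement vanishes on planes, an
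estimate at one scale yields a better estimate for flatter shapes, and this is enough to
reach the next scale. The use of symmetry to cancel a drift in an induction on scales is
inspired by work on isotropic random environments \cite{BK,SZ}.

\subsection{Mean curvature flow}

Throughout, $\dd\ge2$ and the initial condition is a Borel function $p:\R^\dd\to[0,1]$. For
the quantitative results we assume:
\begin{itemize}
\item[$(\mathscr C)$] $\Gamma=\{p=\frac12\}$ is a $C^\infty$ compact connected hypersurface,
$p<\frac12$ inside it, $p>\frac12$ outside it, and
$|p(x)-\frac12|\ge\gamma\,(\operatorname{dist}(x,\Gamma)\wedge r_0)$ for some
$\gamma,r_0>0$.
\end{itemize}
The mean curvature flow $\Gamma_t$ started from $\Gamma$ is smooth up to a time
$\mathscr T>0$. We write $d(x,t)$ for the signed distance to $\Gamma_t$, negative inside, so
that $\partial_td=\Delta d$ on $\Gamma_t$.

To go beyond $\mathscr T$ we use the level set flow \cite{CGG,ES}. Suppose only that $p$ is
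continuous and that $\{p\le\frac12\}$ is compact. Choose a continuous $\Psi_0$, constant
outside a compact set, with the same sign as $p-\frac12$. Let $\Psi$ be the viscosity solution
of $\partial_t\Psi=|\nabla\Psi|\operatorname{div}(\nabla\Psi/|\nabla\Psi|)$ started from
$\Psi_0$. The sets $\{\Psi<0\}$ and $\{\Psi>0\}$ do not depend on the choice of $\Psi_0$.

\subsection{The model}

Fix $u\in(0,1]$, $\mathcal R<\infty$ and a nonzero finite measure $\mu$ on $(0,\mathcal R]$.
As in \cite{EFP}, the impact and the selection coefficient are
\[
u_n=u\,n^{2\beta-1},\qquad s_n=\eps_n^{-2}n^{-2\beta}.
\]
Write $\av{w}$ for the average of $w$ over a ball $B$, and put $G(q)=q+s_nf(q)$.

\begin{defn}[SLFVS]
Take a Poisson process of events $(t,x,r,\omega)$, with $\omega\in[0,1]$, of intensity
$n\,dt\otimes n^{\dd\beta}dx\otimes\mu(dr)\otimes d\omega$. Start from $w^n_0=p$. An event
acts on the ball $B=B(x,n^{-\beta}r)$. Its offspring has type $1$ if
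$\omega<G(\av{w^n_{t-}})$ and type $0$ otherwise, and on $B$ we set
$w^n_t=(1-u_n)w^n_{t-}+u_n\cdot(\text{type})$.
\end{defn}

This is the process of \cite[Definition~1.5]{EFP}: $G(q)$ is the chance of type $1$ when the
offspring copies one parent with probability $1-s_n$, and the majority of three otherwise.
Only finitely many events influence a bounded set in a bounded time, so the process is
defined at every point. Since $G(1-q)=1-G(q)$, its dynamics are invariant under
$w\mapsto1-w$, as well as under isometries. With $|B_r|$ the volume of a ball of radius $r$,
put
\[
\nu=u\int|B_r|\,\mu(dr),\qquad \sigma^2=\frac{u}{\dd+2}\int r^2|B_r|\,\mu(dr).
\]
This $\sigma^2$ is the diffusion constant of \cite{EFP}.

\subsection{Convergence of the hybrid zone}

\begin{theorem}\label{thm:main}
There are $s_0>0$ and a function $\theta:(0,s_0]\to(0,\infty)$, depending only on
$\dd,u,\mu$ and satisfying $|\theta(s)-\sigma^2|\le C\sqrt s$, with the following property.
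Suppose that
\[
\beta\in(0,1/2),\qquad \eps_n\to0,\qquad s_n\le s_0 .
\]
Let $p$ satisfy $(\mathscr C)$, let $T^*<\mathscr T$ and put $\theta_n=\theta(s_n)$. There
is $\alpha=\alpha(\beta)>0$ such that, for each $k\in\N$, all large $n$ and every ball of
radius one, with probability at least $1-\eps_n^k$ the following hold simultaneously for
all $x$ in the ball and all $t\in[\eps_n,T^*/\theta_n]$:
\begin{enumerate}
\item if $d(x,\theta_nt)\ge\eps_n^\alpha$, then $w^n_t(x)\ge1-\eps_n^k$;
\item if $d(x,\theta_nt)\le-\eps_n^\alpha$, then $w^n_t(x)\le\eps_n^k$.
\end{enumerate}
\end{theorem}

In particular, when $s_n\to0$ the limit is mean curvature flow at the rate $\sigma^2$ found
in \cite{EFP}. The convergence also holds for all time.

\begin{theorem}\label{thm:level}
Suppose that $\beta\in(0,1/2)$, $\eps_n\to0$ and $s_n\to0$. Let $p$ be continuous with
$\{p\le\frac12\}$ compact. Let $\mathcal K$ be a compact subset of
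$\{(t,x):t>0,\ \Psi(\sigma^2t,x)\ne0\}$. For each $k\in\N$ and all large $n$, with
probability at least $1-\eps_n^k$,
\[
\sup_{(t,x)\in\mathcal K}\big|w^n_t(x)-\mathbf 1_{\{\Psi(\sigma^2t,x)>0\}}\big|\le\eps_n^k .
\]
\end{theorem}

Under \eqref{old}, the zone is located in \cite{EFP} to within $\eps_n|\log\eps_n|$, which
is finer than $\eps_n^\alpha$. That accuracy persists over a polynomial range.

\begin{theorem}\label{thm:width}
For each $\beta\in(0,1/2)$ there is $\alpha_0>0$ such that the following holds. Suppose
that $n^{-\alpha_0}\le\eps_n\to0$, that $p$ satisfies $(\mathscr C)$ and that
$T^*<\mathscr T$. For each $k\in\N$ there is $C_k$ such that, for large $n$,
\[
\E\big|w^n_t(x)-\mathbf 1_{\{d(x,\sigma^2t)>0\}}\big|\le\eps_n^k
\]
whenever $C_k\eps_n^2|\log\eps_n|\le t\le T^*/\sigma^2$ and
$|d(x,\sigma^2t)|\ge C_k\eps_n|\log\eps_n|$.
\end{theorem}

\begin{remark}
The range of $\eps_n$ in Theorem~\ref{thm:main} is optimal up to the value of $s_0$. The
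model is defined only if $s_n\le1$, and for fixed $\eps_n$ the limit is an equation of the
form \eqref{AC}, with no sharp interface \cite[Theorem~1.7]{EFP}. The condition $\beta<1/2$
says exactly that $u_n\to0$. We do not treat the endpoint $\beta=1/2$, where the impact is of
order one and the strong noise regimes of \cite{EGL} become relevant. Nor do we claim the
accuracy $\eps_n|\log\eps_n|$ in the whole range. We expect fluctuations to exceed it.
\end{remark}

Section~\ref{sec:short} studies the process over short times. Section~\ref{sec:long}
contains the induction on scales, which shows that a nearly flat zone follows the heat
equation. In Section~\ref{sec:proofs} we use nearly flat zones as local barriers and prove
the three theorems.

\section{The zone over short times}\label{sec:short}

\subsection{Rescaling and notation}

We write $\eps,s,\theta$ for $\eps_n,s_n,\theta_n$ and work with
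$w_t(x)=w^n_{\eps^2t}(\eps x)$. Events now have radius at most $\sqrt s\,\mathcal R$, and
they cover a given point at rate $\nu/(u_ns)$. Let $\mathsf E$ denote the average over the
ball $B$ of a typical event covering $x$. Without genetic drift the process would solve
\begin{equation}\label{det}
\partial_tv=\cA v+\cN(v),\qquad
\cA v(x)=\frac\nu s\big(\mathsf E\av{v}-v(x)\big),\qquad
\cN(v)(x)=\nu\,\mathsf Ef(\av{v}).
\end{equation}
We write $\cS_t$ for the flow of \eqref{det}. The operator $\cA$ generates an isotropic
random walk with variance $2\sigma^2t$ in each coordinate. We take $s_0$ small enough that
$G$ is increasing on $[-1,2]$, so \eqref{det} has a comparison principle there. Set
\[
b=\min\Big(\frac1{100},\frac{1-2\beta}{36\beta}\Big),\quad
\tau=\lfloor\eps^{-b}\rfloor,\quad L=\log^2\tau,\quad
\varpi=e^{-\sqrt\tau},\quad \varsigma=n^{-(1-2\beta)/3}.
\]
Since $\eps\ge n^{-\beta}$, we have $\varsigma\le\tau^{-12}$.

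A quantity is \emph{negligible} if it is $O(\tau^{-K})$ for every $K$. An event holds
\emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.
A set has \emph{polynomial size} if its diameter is at most a fixed power of $\tau$.
Constants $c,C$ may depend on any fixed parameter, but not on $n$, and $n$ is always large.
All estimates are uniform in the initial state and in position, so we may intersect
polynomially many events that hold w.o.p. Norms $\|\cdot\|$ are supremum norms.

We write $x=(y,z)\in\R^{\dd-1}\times\R$, and call $y$ horizontal and $z$ vertical. We also
use the SLFVS on the \emph{cylinder}, where $y$ is taken modulo
$\Lambda=\lceil\eps^{-2}\rceil$. The next two lemmas apply to it with the same proofs.

\subsection{Genetic drift and the speed of propagation}

\begin{lemma}\label{lem:noise}
Let $T\le\tau^2$ and let $E$ have polynomial size. Then w.o.p.\
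$|w_t(x)-\cS_tw_0(x)|\le Ce^{CT}\varsigma$ for all $t\le T$ and $x\in E$.
\end{lemma}

\begin{proof}
Let $v_t=\cS_tw_0$ and let $p_t$ be the kernel of $e^{t\cA}$. By variation of constants,
\[
w_t(x)-v_t(x)=\int_0^te^{(t-t')\cA}\big(\cN(w_{t'})-\cN(v_{t'})\big)(x)\,dt'+Z,
\]
where $Z$ is a compensated sum over events. An event at time $t'$ with ball $B$ contributes
at most $u_np_{t-t'}(x,B)$ in modulus. As $\dd\ge2$, the concentration function bound
\cite{Ess} gives $p_t(x,B)\le C\min(1,s/t)$. The predictable quadratic variation of $Z$ is
therefore at most
\[
u_n\frac\nu s\int_0^TC\min(1,s/t)\,dt\le Cu_n\log n .
\]
By the inequalities of Rosenthal and Gronwall, $w_t(x)-v_t(x)$ has $L^q$ norm at most
$C_qe^{CT}(u_n\log n)^{1/2}$ for every $q$. Since $(u_n\log n)^{1/2}\le n^{-c}\varsigma$,
the stated bound holds w.o.p.\ on any space-time grid of $n^C$ points.

Changing $w_0$ at a grid point $x$ affects no ball average, and $w_t(x)$ and $v_t(x)$ are
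affine in $w_0(x)$. So we may assume the grid bound for every value of $w_0(x)$. For a cell
of the grid, count the events that cover $x$ before time $t$ for some but not all $(t,x)$
in the cell. If the mesh is a small enough power of $n$, this count is Poisson with mean at
most one, so w.o.p.\ it is at most $\log n$ for every cell. Each such event changes
$w_t(x)$ by at most $u_n$. For a given value of $w_0(x)$, the function $v$ varies by at most
$u_n$ over a cell. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:speed}
Fix $k$ and let $t\le k\tau$. Let $E$ have polynomial size and let $E^+$ be its
$\tau^2$-neighbourhood. Suppose that two copies $w,w'$ of the SLFVS share the events that
meet $E^+$, and that $w_0\le w_0'$ on $E^+$. Then w.o.p.\ $w_t\le w_t'+\varpi$ on $E$.
\end{lemma}

\begin{proof}
Put $m_t(x)=\E(w_t(x)-w'_t(x))_+$. Since $0\le G'\le1+s/2$, on $E^+$ we have
$\partial_tm\le\cA m+\frac\nu2\mathsf E\av{m}$. Comparing with sums of the functions
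$e^{Ct\pm x_l}$ gives
\begin{equation}\label{speed}
m_t(x)\le Ce^{Ct-ca},
\end{equation}
where $a$ is the distance from $x$ to the complement of the set on which the data are
ordered and the events are shared. The same bound holds for $(\cS_tw_0-\cS_tw_0')_+$.

If $\log n\le\tau^{7/4}$, the expected number of events that meet $E$ and have type $1$ for
$w$ but type $0$ for $w'$ is at most $n^Ce^{-c\tau^2}$. This is negligible, and in the absence
of such events $w_t\le w_t'$ on $E$. If $\log n>\tau^{7/4}$, then
$Ce^{Ck\tau}\varsigma\le\varpi/3$, and we apply Lemma~\ref{lem:noise} to both copies.
\end{proof}

\subsection{Generation of the interface}

\begin{lemma}\label{lem:pure}
Let $E$ have polynomial size, and suppose that $w_0\le\frac12-\tau^{-1}$ on its
$\tau^2$-neighbourhood. Then w.o.p.\ $w_t\le\varpi$ on $E$ for all $t\in[\tau,2\tau]$.
\end{lemma}

\begin{proof}
Let $\mathsf q_t$ be the flow of $\dot q=\nu f(q)$. Suppose that $w\le a$ on some set at an
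integer time. By \eqref{speed} and Lemma~\ref{lem:noise}, w.o.p.\ during the next unit of
time $w\le\mathsf q_t(a)+O(\varsigma+e^{-c\tau})$ on that set shrunk by $\tau/5$. The flow
leaves $\frac12$ and approaches $0$ at exponential rates, and $\varsigma\ll\tau^{-1}$.
Iterating, w.o.p.\ $w_t\le C(\varsigma+e^{-c\tau})$ on the $\tau^2/2$-neighbourhood $E'$ of
$E$, for all $t\in[\tau/4,2\tau]$. This is enough if $\log n\ge\tau^{3/4}$.

Otherwise, let $\mathsf T$ be the first time after $\tau/4$ at which $w>\frac14$ somewhere
in $E'$, and put $m_t(x)=\E[w_t(x);\,t<\mathsf T]$. As $f(q)\le-3q/8$ for $q\le\frac14$, we
have $\partial_tm\le\cA m-\frac38\nu\,\mathsf E\av{m}$ away from the boundary of $E'$. Hence
\begin{equation}\label{decay}
m_{\tau/4+t}(x)\le e^{-ct}+Ce^{Ct-ca},
\end{equation}
where $a$ is the distance from $x$ to the complement of $E'$. The expected number of events
of type $1$ that meet $E$ during $[\tau/2,2\tau\wedge\mathsf T]$ is thus at most
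$n^Ce^{-c\tau}$, which is negligible. W.o.p.\ every point of $E$ is covered by at least
$c\tau/u_n$ events during $[\tau/2,\tau]$, as one sees by counting events that cover whole
cells of a fine grid. Each of them multiplies $w$ by $1-u_n$.
\end{proof}

\subsection{The flat interface}

\begin{lemma}\label{lem:wave}
If $s_0$ is small enough, \eqref{det} has a stationary solution $U=U(z)\in[0,1]$ with
\[
U(-z)=1-U(z),\qquad U(z)\le Ce^{cz},\qquad \|U^{(k)}\|\le C_k\quad(k\ge1).
\]
As $s\to0$ it converges uniformly to $U_0(z)=(1+e^{-z\sqrt\nu/\sigma})^{-1}$. Let $\cD_t$
be the linearisation of $\cS_t$ at $U$. There is a linear functional $\pi$, with
$\|\pi\|\le C$ and $\pi(U')=1$, such that for bounded functions $\psi$ of $z$,
\begin{equation}\label{gap}
\|\cD_t\psi-\pi(\psi)U'\|\le Ce^{-ct}\|\psi\| .
\end{equation}
The constants do not depend on $s$.
\end{lemma}

\begin{proof}
All operators here act on bounded functions of $z$. We have $\sigma^2U_0''+\nu f(U_0)=0$.
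The operator $\mathcal L_0=\sigma^2\partial_z^2+\nu f'(U_0)$ has a simple eigenvalue $0$,
with even eigenfunction $U_0'$, and the rest of its spectrum lies in $(-\infty,-c]$
\cite[Section~5.4]{Hen}.

By Prokhorov's local limit theorem, $e^{t\cA}\to e^{t\sigma^2\partial_z^2}$ in operator norm
as $s\to0$, for each $t>0$. So $R=(1-\cA)^{-1}$ converges in norm to
$R_0=(1-\sigma^2\partial_z^2)^{-1}$. The limiting kernels are continuous under translation
in $L^1$, so a further average over an event ball does not change these limits. Consider the
map $v\mapsto R(v+\cN(v))$, which preserves the symmetry $v(-z)=1-v(z)$. Its value at $U_0$
tends to $U_0$, its derivative there tends in norm to $1+R_0\mathcal L_0$, and its second
derivative is locally bounded. Since $R_0\mathcal L_0$ is invertible on odd functions, the
implicit function theorem gives a symmetric fixed point $U$, with $U\to U_0$ uniformly.

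Stationarity reads $U=\mathsf EG(\av{U})$. Hence $\sup U\le G(\sup U)$, which gives
$U\le1$, and $U\ge0$ by symmetry. The bound $G(q)\le(1-3s/8)q$ on $[0,\frac14]$ and the
maximum principle give the exponential tail. Averaging over the position of $B$ gains a
derivative, so each $\|U^{(k)}\|$ is finite. Also
$\|(Rg)'\|\le C\|g\|+\|R-R_0\|\,\|g'\|$. Differentiating $U=R(U+\cN(U))$ therefore gives,
by induction on $k$, $\|U^{(k+1)}\|\le C_k+\frac12\|U^{(k+1)}\|$, for $s_0$ independent
of $k$.

Finally, Duhamel's formula shows that $\cD_1\to e^{\mathcal L_0}$ in norm. So $\cD_1$ has one
simple eigenvalue near $1$, and its powers decay geometrically on the complementary spectral
subspace, uniformly in $s$. As $\cD_1U'=U'$ and $\|U'\|\ge c$, this proves \eqref{gap}.
\end{proof}

We now regard $U$ as a function on $\R^\dd$. The semigroup $\cD_t$ is positive and commutes
with horizontal translations. By \eqref{gap}, $\|\cD_t\|\le C$.

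\begin{lemma}\label{lem:lin}
If $s_0$ is small enough, there is $\theta=\theta(s)=\sigma^2+O(\sqrt s)$ with the following
properties. Let $\mathsf g$ be the centred Gaussian density on $\R^{\dd-1}$ with covariance
$2\theta\tau I$, and let $\psi$ be bounded.
\begin{enumerate}
\item[(i)] $|\cD_\tau\psi(y,z)-U'(z)\,\pi(\mathsf g*\psi(y,\cdot))|\le C\tau^{-1/8}\|\psi\|$,
the convolution being in $y$.
\item[(ii)] $\|\cD_\tau\psi(\cdot+e)-\cD_\tau\psi\|\le C\tau^{-1/2}\|\psi\|$ for horizontal
unit vectors $e$.
\item[(iii)] For fixed $k$ and $t\le k\tau$, the kernel of $\cD_t$ gives negligible mass to
horizontal displacements above $\sqrt\tau L$, and to displacements above $\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each jump of the walk generated by $\cA$ consists of a step to the centre of a ball $B$ and
a step to a uniform point of $B$. Let $W_t\ge0$ be the product of $1+sf'(\av{U})$ over the
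jumps up to time $t$. Let $\Sigma_t$ be the horizontal displacement and $Z_t$ the vertical
position. Then
\[
\cD_t\psi(y,z)=\E_z[W_t\,\psi(y+\Sigma_t,Z_t)],\qquad \E_zW_t\le C,\qquad
\E_zW_t^2\le e^{Ct}.
\]
Condition on the jump times, the radii and the vertical components of all steps. This
determines $W_t$ and $Z_t$. It leaves $\Sigma_t$ a sum of independent vectors, uniform on
centred balls of bounded radius, with total covariance $2\mathsf v_tI$, say. The process
$\mathsf v_t$ is compound Poisson, with mean $\sigma^2t$ and jumps at most $Cs$. So the
event $|\mathsf v_t-\sigma^2t|>\sigma^2t/2$ has probability at most $2e^{-ct/s}$. By
Cauchy-Schwarz, for $t\ge\tau$ and small $s_0$ this event is negligible even under the
weight $W$, and we discard it. Hoeffding's inequality now gives the first part of (iii). The
second follows from Cauchy-Schwarz and an exponential moment of the walk.

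Conditionally, $\Sigma_\tau$ has a radially decreasing density, as convolution preserves this
property. The total variation distance between $\Sigma_\tau$ and $\Sigma_\tau+e$ is then
the probability of the slab $\{y:|y\cdot e|\le|e|^2/2\}$. By the Berry-Esseen theorem this is
at most $C(|e|+1)\tau^{-1/2}$, for any $e\neq0$. This proves (ii). It also shows that adding an
independent Gaussian of scale $\delta\sqrt\tau\ge1$ changes the law of $\Sigma_\tau$ by at
most $C\delta$. After this smoothing, Lindeberg's method replaces $\Sigma_\tau$ by a Gaussian
at a cost $C\delta^{-3}\tau^{-1/2}$. Taking $\delta=\tau^{-1/8}$, the conditional law of
$\Sigma_\tau$ is within $C\tau^{-1/8}$ of $N(0,2\mathsf v_\tau I)$ in total variation.

It remains to control $\mathsf v_\tau$. Put
$\theta=\pi\big(\E_\cdot[W_1\mathsf v_1U'(Z_1)]\big)$. Since $\mathsf v_1$ has variance
$O(s)$, we have $\theta=\sigma^2+O(\sqrt s)$. The bounded operator
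$\mathcal B\psi=\E_\cdot[W_1(\mathsf v_1-\theta)\psi(Z_1)]$ satisfies
$\pi(\mathcal BU')=0$. Expand $\E_z[W_\tau(\mathsf v_\tau-\theta\tau)^2]$ over unit time
intervals. The diagonal terms are bounded. The term for intervals $k<l$ is
$\cD_k\mathcal B\cD_{l-k-1}\mathcal B\cD_{\tau-l-1}1$, which is
$O(e^{-ck}+e^{-c(l-k)})$ by \eqref{gap}. The sum is $O(\tau)$, so replacing
$\mathsf v_\tau$ by $\theta\tau$ costs $O(\tau^{-1/2})$. Thus
\[
\cD_\tau\psi(y,z)=\E_z[W_\tau\,(\mathsf g*\psi)(y,Z_\tau)]+O(\tau^{-1/8}\|\psi\|),
\]
and (i) follows from \eqref{gap}.
\end{proof}

\begin{lemma}\label{lem:near}
Fix $k$, and suppose that $\|w_0-U\|\le\delta$, where $\tau^{-10}\le\delta\le\tau^{-4}$.
Then w.o.p., on any given set of polynomial size and for all integers $1\le t\le k\tau$,
\[
|w_t-U-\cD_t(w_0-U)|\le Ct(\delta^2+\tau^{-12}).
\]
\end{lemma}

\begin{proof}
Put $\psi_t=w_t-U$. We have $\cS_1(U+\psi)=U+\cD_1\psi+O(\|\psi\|^2)$. By \eqref{speed} and
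Lemma~\ref{lem:noise}, w.o.p.\ on any set of polynomial size,
\[
|\psi_{t+1}(x)-\cD_1\psi_t(x)|\le C\tau^{-12}+C\sup_{B(x,\tau)}|\psi_t|^2 .
\]
Sum these errors using $\|\cD_t\|\le C$ and Lemma~\ref{lem:lin}(iii). Induction on $t$, on
sets that shrink by $2\tau^2$ at each step, gives $|\psi_t|\le C\delta$ and the stated bound.
\end{proof}

\section{Nearly flat zones over long times}\label{sec:long}

\subsection{Heights}

In this section we work on the cylinder. Let $\mathbb T=(\mathbb Z/\Lambda\mathbb Z)^{\dd-1}$
and let $I_i$ be the unit cube centred at $i\in\mathbb T$. For $h\in\R^{\mathbb T}$, write
$\nabla h$ for its forward differences and $h(y)=h_i$ for $y\in I_i$. The \emph{front} with
height $h$ is
\[
\F h(y,z)=U(z+h(y)).
\]
Fix a smooth even probability density $\varphi$ supported in $[-1,1]$. The \emph{height}
$H_i(w)$ of a state $w$ is the solution $a\in[-\Lambda^2,\Lambda^2]$ of
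\[
\int_{I_i}\int_\R w(y,z)\varphi(z+a)\,dz\,dy=\tfrac12
\]
if there is exactly one, and is $0$ otherwise. Suppose that $\|h\|\le\Lambda^2/2$ and that
$w-\F h$ is uniformly small for $|z|\le2\Lambda^2$. Since $U$ is close to $U_0$, the
solution is then unique and nondegenerate, and
\begin{equation}\label{height}
H_i(w)=h_i+\Theta(\psi),\qquad
\Theta(\psi)=\Theta_1(\psi)+O(\|\psi\|^2),\qquad
\Theta_1(\psi)=\frac{\int_{I_0}\int\psi\varphi}{\int U'\varphi}.
\end{equation}
Here $\psi(y,z)=w(i+y,z-h_i)-U(z)$, restricted to $I_0\times[-2,2]$. The functional $\Theta$
is smooth, and its Taylor polynomials are polynomials in the integrals
$\int_{I_0}\int\psi\varphi^{(l)}$. In particular $H(\F h)=h$. Put
\[
\rho=\tau^{-10},\qquad \chi=\rho\tau^{7/16},\qquad
\cG(\lambda)=\big\{\F h+\psi:\ \|\nabla h\|\le\lambda\rho,\ \|h\|\le\lambda\Lambda,\
\|\psi\|\le\lambda\chi\big\}.
\]
It is understood that states take values in $[0,1]$.

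Far from the front we shall need the freedom to reset the process.

\begin{defn}
An adapted sequence $(w_t)_{t\in\tau\N}$ is a \emph{trimmed process} if each step has the
following form. Let $h=H(w_t)$, and let $\tilde w$ be obtained by running the SLFVS from
$w_t$ for time $\tau$, with events independent of the past. Then
$|w_{t+\tau}-\tilde w|\le\varpi$ on the \emph{strip} $\{|z+h(y)|\le\tau^3\}$, and
$|w_{t+\tau}-\mathbf 1_{\{z+h(y)>0\}}|\le\varpi$ off the strip.
\end{defn}

Let $Q_t$ be the semigroup of continuous time simple random walk on $\mathbb T$, with
variance $2\theta t$ in each coordinate. It contracts $\|h\|$ and $\|\nabla h\|$, and
$\|\nabla Q_th\|\le Ct^{-1/2}\|h\|$. For $t\ge\tau$, its mass beyond distance $\sqrt tL$ is
negligible. The aim of this section is the following result.

\begin{prop}\label{prop:flat}
Fix $\lambda$ and let $\sqrt\tau\le\ell\le1/\eps$. For a trimmed process started in
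$\cG(\lambda)$, w.o.p.\ for all $t\in\tau\N$ with $\tau\le t\le\ell^2$,
\[
\|w_t-\F H(w_t)\|\le\chi,\qquad \|\nabla H(w_t)\|\le(\lambda+1)\rho,\qquad
\|H(w_t)-Q_tH(w_0)\|\le\tau^{-1/25}\rho\ell .
\]
\end{prop}

We prove it along the scales
\[
M=\lceil\tau^{1/100}\rceil,\qquad \ell_j=M^j\sqrt\tau,\qquad T_j=\ell_j^2,\qquad
\eta_j=\tau^{-1/16}L^{4j+2}.
\]
Only $j$ with $\ell_j\le1/\eps$ are needed, and their number is bounded in terms of $\beta$.
So $M^3\eta_j\le\tau^{-1/40}$ throughout. The first of our two induction hypotheses is:

\begin{itemize}
\item[$(\mathscr H_j)$] Fix $\lambda$. For a trimmed process started in $\cG(\lambda)$, put
$h'=H(w_{T_j})$ and $\xi=h'-Q_{T_j}H(w_0)$. Then w.o.p.
\[
\|w_{T_j}-\F h'\|\le\eta_j\chi,\qquad \|\xi\|\le\eta_j\rho\ell_j,\qquad
\|\nabla\xi\|\le\eta_j\rho .
\]
\end{itemize}

If $w_0=\F h+\psi\in\cG(\lambda)$, then $H(w_0)=h+O(\chi)$. Hence, for $t\ge\tau$,
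\begin{equation}\label{start}
\|Q_t(H(w_0)-h)\|\le C\chi=C\tau^{-1/16}\rho\ell_0,\qquad
\|\nabla Q_t(H(w_0)-h)\|\le C\tau^{-1/16}\rho .
\end{equation}
It follows that, when $(\mathscr H_j)$ is applied up to $M^2$ times in succession, the
process stays in $\cG(\lambda+2)$ w.o.p.

\begin{lemma}\label{lem:base}
$(\mathscr H_0)$ holds. Its conclusions also hold for the untrimmed state $\tilde w$, with
the first restricted to $|z|\le2\Lambda^2$.
\end{lemma}

\begin{proof}
Trimming changes each quantity by $O(\varpi)$, so it suffices to treat $\tilde w$. Let
$w_0=\F h+\psi$. Consider one cell, say $i=0$, and translate vertically so that $h_0=0$.
Within horizontal distance $2\tau^2$ we have $|h|\le C\rho\tau^2$ and
$w_0=U+U'h+\psi+O(\rho^2\tau^4)$. By Lemma~\ref{lem:speed} we may replace $w_0$ by $U$
further away and work on $\R^\dd$. Lemma~\ref{lem:near} then gives, above $I_0$ and the
neighbouring cells,
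\begin{equation}\label{linear}
\tilde w=U+\cD_\tau(U'h+\psi)+O(\rho/\tau).
\end{equation}
By Lemma~\ref{lem:lin}(iii), only values of $h$ of size $C\rho\sqrt\tau L$ matter. The
kernel of $Q_\tau$ is within $C\tau^{-1/2}$ in $\ell^1$ of the cell masses of $\mathsf g$.
So Lemma~\ref{lem:lin}(i) shows that above $I_0$,
\[
\tilde w=U+aU'+O(\rho\tau^{3/8}L),\qquad\text{with a constant } a=(Q_\tau h)_0+O(\chi).
\]
As $\rho\tau^{3/8}=\tau^{-1/16}\chi$, this and \eqref{height} give the first two bounds.

For a coordinate vector $e$, \eqref{height}, \eqref{linear} and translation invariance give
\[
H_e(\tilde w)-H_0(\tilde w)=\Theta_1\big(\cD_\tau(U'\nabla_eh)\big)
+\Theta_1\big(\cD_\tau\psi(\cdot+e)-\cD_\tau\psi\big)+O(\rho/\tau).
\]
By Lemma~\ref{lem:lin}, the first term is $(Q_\tau\nabla_eh)_0+O(\rho\tau^{-1/8})$ and the
second is $O(\chi\tau^{-1/2})$. With \eqref{start}, this is the third bound.
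\end{proof}

\subsection{Polynomial approximation}

A \emph{polynomial} in a function $\psi$ is a finite sum of terms
$\int\psi(x_1)\cdots\psi(x_l)\,\mathsf m(dx_1\cdots dx_l)$, with $\mathsf m$ a signed
measure. It has \emph{complexity} $k$ if its degree is at most $k$ and the total variations
of the measures sum to at most $\tau^k$. Its \emph{support} is the set of points $x_l$ that
occur. The same terms apply to polynomials in $h\in\R^{\mathbb T}$.

We use two elementary tools. The first is a form of Markov's inequality, proved by
restricting to lines:
\begin{itemize}
\item[(M)] If a polynomial of degree at most $k$ is bounded by $1$ on a ball of radius $a$
in a normed space, then on the concentric ball of radius $\lambda a$ it is bounded by
$C(k,\lambda)$ and has Lipschitz constant at most $C(k,\lambda)/a$.
\end{itemize}
If $v$ is a state and $a\le1$, the set $\{\psi:\|\psi\|\le a,\ 0\le v+\psi\le1\}$ contains
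the ball of radius $a/2$ centred at $a(\frac12-v)$. So to apply (M), a bound on this set is
enough.

The second tool is an expansion. Let $X_0,\dots,X_N$ be adapted to $(\mathcal F_l)$, and let
$\Phi_0,\dots,\Phi_N$ be maps of the state space, with $\Phi_0$ the identity. Suppose that to
each function $V$ under consideration we can associate functions $\Delta_iV$ such that
\begin{equation}\label{Delta}
\Delta_iV(X_l)=\E[V(\Phi_{i-1}X_{l+1})\mid\mathcal F_l]-V(\Phi_iX_l),
\end{equation}
up to an error at most $\mathsf e$ in $L^1$. Telescoping gives
\[
\E V(X_N)=V(\Phi_NX_0)+\sum_{i=1}^N\E\,\Delta_iV(X_{N-i})+O(N\mathsf e).
\]
Iterate this $J$ times. For $\mathbf i=(i_1,\dots,i_l)$ write
$\Delta_{\mathbf i}=\Delta_{i_l}\cdots\Delta_{i_1}$ and $|\mathbf i|=i_1+\dots+i_l$.
Summing over $\mathbf i$ with $|\mathbf i|\le N$, we obtain
\begin{equation}\label{expand}
\E V(X_N)=\sum_{\text{length}<J}\Delta_{\mathbf i}V(\Phi_{N-|\mathbf i|}X_0)
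+\sum_{\text{length}=J}\E\,\Delta_{\mathbf i}V(X_{N-|\mathbf i|})+O(JN^J\mathsf e).
\end{equation}
If each $\Delta_i$ gains a factor much smaller than $1/N$, the second sum is small for a
bounded value of $J$. We first apply this near the flat front, on $\R^\dd$.

\begin{lemma}\label{lem:micro}
For all $k,K$ there is $k'$ with the following property. Let $q$ be a polynomial of
complexity $k$ whose support $E$ has polynomial size, and let $t\le k\tau$ be an integer.
There is a polynomial $\tilde q$ of complexity $k'$ such that
\[
|\E q(w_t-U)-\tilde q(w_0-U)|\le\tau^{-K}\quad\text{whenever }\|w_0-U\|\le\tau^{-6}.
\]
Its support lies within distance $\tau^3/4$, and within horizontal distance $\sqrt\tau L^2$,
of $E$.
\end{lemma}

\begin{proof}
Put $\delta=\tau^{-6}$. For a polynomial $V$, let $|V|_\delta$ be its supremum on
$\{\|\psi\|\le\delta\}$. We use \eqref{expand} with $X_l=w_l-U$ and $N=t$. For $i\ge1$, let
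$\Phi_i$ be $\cD_i$ with the negligible part of its kernel in Lemma~\ref{lem:lin}(iii)
removed. By Lemma~\ref{lem:near}, w.o.p.\ $|X_l|\le C\delta$ on all the sets involved.

For one unit of time we use the voting dual of \cite[Theorem~3.4]{EFP}, started from several
individuals as in \cite{EVY}. It states that
\[
\E\big[w_1(x_1)\cdots w_1(x_l)\big]=\E\big[\mathcal V(w_0(Y_1),\dots,w_0(Y_{\mathsf N}))\big].
\]
Here the $Y$'s are the positions at time $1$ of the branching and coalescing lineages
started from $x_1,\dots,x_l$. The random function $\mathcal V$, the probability that all $l$
roots vote $1$, is affine in each variable and maps $[0,1]^{\mathsf N}$ into $[0,1]$. Its
partial derivatives of order $j$ are therefore at most $2^j$. Each lineage splits into three
at rate $\nu$, so $\mathsf N$ has bounded moments of all orders. By a first moment bound,
w.o.p.\ no lineage moves further than $L$.

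Taylor expand $\mathcal V$ around the values of $U$. The remainder after degree $j-1$ is
$O((C\mathsf N\delta)^j)$. So for any $K'$, and any $V$ of bounded complexity, there is a
polynomial $\Delta_iV$ of bounded complexity that satisfies \eqref{Delta} with
$\mathsf e=\tau^{-K'}$. Its support extends that of $V$ by at most $2\tau^2$, and by at most
$2\sqrt\tau L$ horizontally.

If $\|X_0\|\le\delta$, then w.o.p.\ $X_1=\cD_1X_0+O(\delta^2)$ on the relevant set, by
Lemma~\ref{lem:near}. By (M), the right side of \eqref{Delta} is then at most
$C\delta|V|_\delta$, up to a negligible error. A second use of (M) gives
\[
|\Delta_iV|_\delta\le C\delta|V|_\delta+C\tau^{-K'}.
\]
The constants depend on the degrees, which depend on $J$ and $K'$, but not on $n$. The
second sum in \eqref{expand} is thus at most
$C(N\delta)^J\tau^k+CN^J\tau^{-K'}$, and $N\delta\le k\tau^{-5}$. Choose $J$, and then $K'$,
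to make the total error at most $\tau^{-K}$. Take $\tilde q$ to be the first sum.
\end{proof}

We return to the cylinder. Let $P_t$ be the semigroup of the SLFVS. For $A\subset\mathbb T$,
let $A^{+R}$ be its $R$-neighbourhood. Let $\fA_k(A)$ be the set of linear combinations of
the functions
\[
P_t[H_{i_1}\cdots H_{i_l}],\qquad 0\le l\le k,\quad t\in\{0,1,\dots,k\tau\},\quad
i_1,\dots,i_l\in A,
\]
whose coefficients have absolute values summing to at most $\tau^k$. These functions are
bounded on all states by a power of $\tau$, so events of negligible probability contribute
negligibly to their expectations. Write $\|V\|_\lambda=\sup_{\cG(\lambda)}|V|$.

\begin{lemma}\label{lem:poly}
Fix $k,K,\lambda$. Let $V\in\fA_k(A)$, $\|\nabla h\|\le\lambda\rho$ and
$\|h\|\le\lambda\Lambda$.
\begin{enumerate}
\item[(a)] $V(\F h)$ is within $\tau^{-K}$ of a polynomial in $h$, of bounded complexity and
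with support in $A^{+\sqrt\tau L^2}$.
\item[(b)] For each $h$, $V(\F h+\psi)$ is within $\tau^{-K}$ of a polynomial in $\psi$, of
bounded complexity and with support in $\{|z+h(y)|\le\tau^3/2\}$. This holds for all $\psi$
such that $|\psi|\le\lambda\chi$ on $\{|z|\le2\Lambda^2\}$.
\item[(c)] If $\delta\le\lambda$, $\|\nabla g\|\le\delta\rho$, $\|g\|\le\delta\Lambda$ and
$\|\psi\|\le\delta\chi$, then
\[
|V(\F(h+g)+\psi)-V(\F h)|\le C\delta\|V\|_{2\lambda}+\tau^{-K}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) it is enough to treat $V=P_t[H_{i_1}\cdots H_{i_l}]$, with a larger $K$.
Split the indices into clusters of diameter at most $C\tau^2$, at mutual distances above
$10\tau^2$. For each cluster choose a member $i$, and call the set of points with
$|z|\le2\Lambda^2$ and within horizontal distance $2\tau^2$ of the cluster its window. Run
a copy of the SLFVS on $\R^\dd$ which has the given events and initial state in the window,
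and has independent events and initial state $U(z+h_i)$ elsewhere. The copies for different
clusters are independent. By Lemmas~\ref{lem:speed} and~\ref{lem:near} and \eqref{height},
w.o.p.\ each copy reproduces the heights in its cluster to within $C\varpi$. So the
expectation factorises, up to a negligible error.

Consider one cluster, and translate vertically by $h_i$. The initial state is $U+\psi_0$,
where in the window
\[
\psi_0(y,z)=U(z+h(y)-h_i)-U(z)+\psi(y,z-h_i),
\]
and $\|\psi_0\|\le C\rho\tau^2\le\tau^{-6}$. By Lemma~\ref{lem:near} and \eqref{height},
w.o.p.\ each height at time $t$ equals $h_i$ plus a Taylor polynomial of $\Theta$ applied to
$w_t-U$, to any polynomial accuracy. By Lemma~\ref{lem:micro}, the factor belonging to the
cluster is approximated by a polynomial in $h_i$ and $\psi_0$, whose coefficients do not
depend on $h$ or $\psi$. This proves (b). For (a), put $\psi=0$ and Taylor expand $U$ in
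$h(y)-h_i=O(\rho\tau^2)$, using the bounds on $U^{(k)}$.

For (c), apply (M) to the polynomial in (a) along the line $h+tg$, $|t|\le\lambda/\delta$.
Then apply it to the polynomial in (b) at $h+g$, on $\|\psi\|\le\lambda\chi$. All the states
involved belong to $\cG(2\lambda)$.
\end{proof}

\subsection{The induction on scales}

The second induction hypothesis is that running a trimmed process for time $T_j$ preserves
the classes $\fA$, and spreads information only diffusively.

\begin{itemize}
\item[$(\mathscr P_j)$] For all $k,K,\lambda$ there is $k'$ such that, for every $A$ and
every $V\in\fA_k(A)$, there is $V'\in\fA_{k'}(A^{+\ell_jL^2})$ with
\[
|\E V(w_{T_j})-V'(w_0)|\le\tau^{-K}
\]
for every trimmed process started in $\cG(\lambda)$.
\end{itemize}

For $j=0$ take $V'=P_\tau V$. Indeed, by Lemma~\ref{lem:base} and Lemma~\ref{lem:poly}(b),
w.o.p.\ trimming changes the value of $V$ by less than any given power of $\tau^{-1}$.

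\begin{lemma}\label{lem:stepP}
$(\mathscr H_j)$ and $(\mathscr P_j)$ imply $(\mathscr P_{j+1})$.
\end{lemma}

\begin{proof}
Use \eqref{expand} with $X_l=w_{lT_j}$, $N=M^2$ and
\[
\Phi_iw=\F\,Q_{iT_j}H(w)\qquad(i\ge1).
\]
W.o.p.\ every $X_l$ lies in $\cG(\lambda+2)$. Fix $K'$ and $\lambda'$, and let
$V\in\fA_k(A)$. By \eqref{start} and Lemma~\ref{lem:poly}(a), for $i\ge1$ the function
$V\circ\Phi_i$ is approximated on $\cG(\lambda'+2)$ by a polynomial in $Q_{iT_j}H(w)$.
Truncate the kernel of $Q_{iT_j}$ at distance $\ell_{j+1}L$. This gives a polynomial in
$H(w)$ of bounded complexity, which is an element of some $\fA_{k'}$ with $t=0$.

Now apply $(\mathscr P_j)$ to $V$ if $i=1$, and to this approximation of
$V\circ\Phi_{i-1}$ if $i\ge2$. We obtain
\[
\Delta_iV\in\fA_{k''}(A^{+3\ell_{j+1}L}),
\]
with $k''$ bounded, which satisfies \eqref{Delta} to within $\tau^{-K'}$ on $\cG(\lambda')$.
It does not depend on the choice of trimmed process.

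To bound it, take a trimmed process from $w\in\cG(\lambda')$ and put $h=Q_{iT_j}H(w)$. Then
$\Phi_iw=\F h$. By $(\mathscr H_j)$, w.o.p.
\[
\Phi_{i-1}w_{T_j}=\F(h+g)+\psi,\qquad g=Q_{(i-1)T_j}\xi,\qquad \|\psi\|\le\eta_j\chi,
\]
where $\psi=0$ unless $i=1$. Here $\|\nabla g\|\le\eta_j\rho$ and $\|g\|\le\eta_j\Lambda$.
So Lemma~\ref{lem:poly}(c) gives
\[
\|\Delta_iV\|_{\lambda'}\le C\eta_j\|V\|_{2\lambda'+2}+C\tau^{-K'}.
\]
Put $\lambda_J=\lambda+2$ and $\lambda_{l-1}=2\lambda_l+2$, and construct the $l$th operator
in each $\Delta_{\mathbf i}$ with $\lambda'=\lambda_l$. The second sum in \eqref{expand} is
then at most
\[
C(M^2\eta_j)^J\|V\|_{\lambda_0}+CM^{2J}\tau^{-K'}.
\]
The norm of $V$ is at most a power of $\tau$ that depends only on $k$, and
$M^2\eta_j\le\tau^{-1/40}$. Choose $J$, and then $K'$, to make the total error at most
$\tau^{-K}/2$. The first sum has polynomially many terms. As above, each is approximated by
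an element of some $\fA_{k'}$, with $k'$ bounded, whose indices lie within distance
$3J\ell_{j+1}L\le\ell_{j+1}L^2$ of $A$.
\end{proof}

Applying $(\mathscr H_j)$ $M^2$ times bounds the error in the height by
$M^2\eta_j\rho\ell_j$, which is too large by a factor $M$. Symmetry recovers this factor.

\begin{lemma}\label{lem:sym}
Assume $(\mathscr H_j)$ and $(\mathscr P_j)$, and fix $\lambda,K$. Consider a trimmed
process started from $\F h+\psi$, where $\|\nabla h\|\le\lambda\rho$,
$\|h\|\le\lambda\Lambda$ and $\|\psi\|\le\eta_j\chi$. Suppose that the oscillation of
$\nabla h$ on the box of radius $\ell_jL^3$ around $i$ is at most $\delta\rho$. Then the
error $\xi$ in $(\mathscr H_j)$ satisfies
\[
|\E\xi_i|\le C(\delta+\eta_j)\,\eta_j\rho\ell_j+\tau^{-K}.
\]
\end{lemma}

\begin{proof}
We may assume $\delta\le2\lambda$. Fix a large constant $\lambda'$. Apply $(\mathscr P_j)$
to $H_i$, and truncate $Q_{T_j}$. This gives $V\in\fA_k(\{i\}^{+\ell_jL^2})$ with
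$\E\xi_i=V(w_0)+O(\tau^{-K-1})$, for all trimmed processes started in $\cG(\lambda')$. By
$(\mathscr H_j)$, $\|V\|_{\lambda'}\le2\eta_j\rho\ell_j$, provided $K$ is large, as we may
assume.

Let $a$ be the affine function with the same value and forward differences as $h$ at $i$.
Extend $a-h$ from the box to a function $g$ on $\mathbb T$ with
$\|\nabla g\|\le\delta\rho$ and $\|g\|\le C\delta\rho\ell_jL^3$. Then $h^*=h+g$ is affine on
the box. By Lemma~\ref{lem:poly}(c),
\[
|V(\F h+\psi)-V(\F h^*)|\le C(\delta+\eta_j)\eta_j\rho\ell_j+O(\tau^{-K-1}).
\]
It remains to show that $V(\F h^*)=O(\tau^{-K-1})$. Consider the point reflection with
exchange of types,
\[
w^\dagger(y,z)=1-w(2i-y,\,-2h_i-z).
\]
It preserves the dynamics of the SLFVS. It sends $\F h^*$ to $\F h^\dagger$, where
$h^\dagger_{i'}=2h_i-h^*_{2i-i'}$, apart from the cell boundaries, which are null and play
no role. It acts in the same way on the heights of all states near a front. So it turns a
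trimmed process started from $\F h^*$ into one started from $\F h^\dagger$, outside a
negligible event, and changes the sign of $\xi_i$. Hence
$V(\F h^\dagger)=-V(\F h^*)+O(\tau^{-K-1})$. But $h^\dagger=h^*$ on the box, because $h^*$
is affine there. By Lemma~\ref{lem:poly}(a), $V(\F h^\dagger)=V(\F h^*)+O(\tau^{-K-1})$.
\end{proof}

\begin{lemma}\label{lem:stepH}
$(\mathscr H_j)$ and $(\mathscr P_j)$ imply $(\mathscr H_{j+1})$.
\end{lemma}

\begin{proof}
Put $N=M^2$, $h^k=H(w_{kT_j})$ and $\xi^k=h^{k+1}-Q_{T_j}h^k$. W.o.p.\ the bounds of
$(\mathscr H_j)$ hold at each of the $N$ steps. The last step gives the first bound in
$(\mathscr H_{j+1})$. For the others we must estimate
\begin{equation}\label{duh}
h^N-Q_{T_{j+1}}h^0=\sum_{k=0}^{N-1}Q_{(N-1-k)T_j}\xi^k .
\end{equation}
For $k\ge1$ we have $\nabla h^k=\nabla Q_{kT_j}h^0+O(N\eta_j\rho)$. The second differences
of $Q_{kT_j}h^0$ are at most $C\rho/(\sqrt k\,\ell_j)$. So on boxes of radius $\ell_jL^3$ the
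oscillation of $\nabla h^k$ is at most $C\rho(L^3/\sqrt k+N\eta_j)$. Since
$N\eta_j\le1/M\le1/\sqrt k$, Lemma~\ref{lem:sym} gives, w.o.p.,
\begin{equation}\label{mean}
\big\|\E[\xi^k\mid\mathcal F_{kT_j}]\big\|\le C\eta_j\rho\ell_j\,L^3/\sqrt{k+1}.
\end{equation}
For $k=0$ this follows directly from $(\mathscr H_j)$.

Replace $\xi^k$ by zero when $\|\xi^k\|>\eta_j\rho\ell_j$, which changes the conditional
means negligibly. Split each term of \eqref{duh} into its conditional mean and a martingale
difference. By \eqref{mean}, the means sum to at most $C\eta_j\rho\ell_jML^3$. By Azuma's
inequality, w.o.p.\ the martingale part is at most $\eta_j\rho\ell_jML$ at every site. As
$M\ell_j=\ell_{j+1}$ and $\eta_{j+1}=\eta_jL^4$, this is the second bound.

For the gradient, the term $k=N-1$ is at most $\eta_j\rho$. In the other terms,
$\nabla Q_{(N-1-k)T_j}$ has norm at most $C/(\ell_j\sqrt{N-1-k})$. The means contribute at
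most
\[
C\eta_j\rho L^3\sum_{k=0}^{N-2}\frac1{\sqrt{(k+1)(N-1-k)}}\le C\eta_j\rho L^3 .
\]
The squares of the martingale differences sum to at most $C\eta_j^2\rho^2\log N$, so w.o.p.\
they contribute at most $\eta_j\rho L^2$. This is the third bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By induction, $(\mathscr H_j)$ holds for all $j$ with $\ell_j\le\ell$. Write $t/\tau$ in
base $M^2$, and apply each $(\mathscr H_j)$ fewer than $M^2$ times. The errors in the
gradient sum to $o(\rho)$. Those in the height sum to at most
$\sum_jM^2\eta_j\rho\ell_j\le\tau^{1/50-1/16}L^C\rho\ell\le\tau^{-1/25}\rho\ell$. Now use
\eqref{start} and a union bound over $t$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:level} and~\ref{thm:width}}
\label{sec:proofs}

\subsection{Propagation of the interface}

We now work on $\R^\dd$ and compare the SLFVS locally with trimmed processes. Put
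\[
\ell=\tau^{-1/50}\rho/\eps,\qquad D=\ell L^2,\qquad
\kappa=\tau^{-1/25}\rho\ell=\tau^{-1/50}\eps\ell^2 .
\]
In time $\ell^2$, curvature moves the zone by a distance of order $\eps\ell^2$, and the
error $\kappa$ in Proposition~\ref{prop:flat} is smaller than this. Since
$1/\eps\ge\tau^{100}$, we have
\[
\tau^3+\eps^2D^3=o(\kappa),\qquad \eps D=o(\rho).
\]

\begin{prop}\label{prop:one}
Let $\Omega$ be a compact set of polynomial size. Suppose that its signed distance function
$d$, negative inside, satisfies $|\nabla^2d|\le C\eps$ and $|\nabla^3d|\le C\eps^2$ on
$\{|d|\le c/\eps\}$. If $w_0\le\varpi$ on $\Omega$, then w.o.p., for all $t\in\tau\N$ with
$t\le\ell^2$, we have $w_t\le\varpi$ on
\[
\{d\le-D/2\}\ \cup\ \Omega_t^*,\qquad\text{where }
\Omega^*_t=\{|d|\le D/2,\ d+\theta t\Delta d\le-4\kappa\}.
\]
\end{prop}

\begin{proof}
Put $\Omega'=\{d\le-C_1\eps\ell^2\}$. Choose $C_1$ so large that
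$\{-D/2\le d\le-C_1\eps\ell^2/2\}\subset\Omega^*_t$ for all $t\le\ell^2$.

\emph{The barriers.} Take a $1$-net of $\partial\Omega$. At each of its points $x_\iota$,
choose coordinates $(y,z)$ with $z$ along the outward normal, and let
$\mathcal C_\iota=[-D,D]^\dd$. On this cube
\[
d=z+q(y)+o(\kappa),\qquad \ell^2\Delta d=\ell^2\Delta q+o(\kappa),
\]
where $q$ is a quadratic form with coefficients $O(\eps)$. Define
\[
h_i=q(i)+\kappa+\eps(|i|-D/2)_+^2\qquad(|i|_\infty\le2D),
\]
and extend $h$ to $\mathbb T$ with $\|\nabla h\|\le\rho$ and $\|h\|\le\Lambda$.

Let $\bar w^\iota$ be the following trimmed process on the cylinder. It is driven by the
events of $w$ centred in the period cell around $x_\iota$. At each step it is set to
$\min(1,\tilde w+\varpi)$ on the strip, to $1$ above the strip, and to $\varpi$ below it.
Its initial state is obtained in the same way from $\F h$. Thus $\bar w^\iota\ge\varpi$
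everywhere. By Proposition~\ref{prop:flat}, w.o.p.\ for all $\iota$ and $t$, the strip used
for $\bar w^\iota_t$ is centred within $\kappa+1$ of $z=-Q_th(y)$.

For $|y|\le D/4$ we have $Q_th=q+\kappa+\theta t\Delta q+o(1)$. For
$0.9D\le|y|_\infty\le D$ we have $Q_th\ge q+c\eps D^2$, and $\eps D^2\gg\eps\ell^2$. On the
whole cube $|Q_th|=o(D)$. These estimates have two consequences.
\begin{enumerate}
\item[(i)] A point of $\mathcal C_\iota$ within distance $\tau^2$ of its boundary is either
above the strip or in $\Omega'$.
\item[(ii)] Each point of $\Omega_t^*$ lies below the strip in some $\mathcal C_\iota$. To
see this, choose $\iota$ so that the point has $|y|\le2$. Then
$z+Q_th\le-3\kappa+o(\kappa)$.
\end{enumerate}

\emph{The comparison.} We show by induction on $t\in\tau\N$ that w.o.p.
\begin{equation}\label{comp}
w_t\le\varpi\ \text{ on }\Omega',\qquad
w_t\le\bar w^\iota_t\ \text{ on }\mathcal C_\iota\ \text{ for every }\iota .
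\end{equation}
By (ii), this implies the proposition. At time $0$, every point of $\mathcal C_\iota$ that
is not above the strip lies in $\Omega$, so \eqref{comp} holds.

Assume \eqref{comp} at time $t$. By (ii), $w_t\le\varpi$ on $\{d\le-C_1\eps\ell^2/2\}$. So
Lemma~\ref{lem:pure} gives the first statement at time $t+\tau$. The second is trivial above
the strip, and within distance $\tau^2$ of the boundary of the cube it follows from (i). At
the remaining points of the strip it follows from Lemma~\ref{lem:speed}. On the
$\tau^2$-neighbourhood of the remaining points below the strip we have
$w_t\le\bar w^\iota_t\le\frac14$, by Proposition~\ref{prop:flat}. At those points
Lemma~\ref{lem:pure} gives $w_{t+\tau}\le\varpi$.
\end{proof}

The next statement is in the original units. Put $\delta_n=\tau^{-1/50}$.

\begin{prop}\label{prop:barrier}
Let $(\Omega_t)_{0\le t\le T}$ be a smooth family of compact regions with smooth boundary.
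Suppose that their signed distance functions satisfy $\partial_td\ge\Delta d$ on
$\partial\Omega_t$. If $w^n_0\le\frac12-\tau^{-1}$ on $\{d(\cdot,0)\le-\delta_n\}$, then
w.o.p.\ $w^n_t\le\varpi$ on $\{d(\cdot,\theta t)\le-C\delta_n\}$, for all
$t\in[\eps^2\tau,T/\theta]$.
\end{prop}

\begin{proof}
Rescale, and now write $d(x,t)$ for $\eps^{-1}d(\eps x,\theta\eps^2t)$. On
$\{|d|\le c/\eps\}$ the spatial bounds of Proposition~\ref{prop:one} hold, and
\[
|\partial_td|\le C\eps,\qquad |\partial_t^2d|\le C\eps^3,\qquad
\partial_td\ge\theta\Delta d-C\eps^2|d| .
\]
Let $t_0=\tau$, and let $t_{k+1}-t_k$ be the largest multiple of $\tau$ not exceeding
$\ell^2$. Put
\[
a_0=2\delta_n/\eps,\qquad a_{k+1}=(1+C\eps^2\ell^2)a_k+5\kappa .
\]
There are $O(\eps^{-2}\ell^{-2})$ steps, so
$a_k\le C(a_0+\kappa\eps^{-2}\ell^{-2})\le C\delta_n/\eps$.

By Lemma~\ref{lem:pure}, w.o.p.\ $w_{t_0}\le\varpi$ on $\{d(\cdot,t_0)\le-a_0\}$. Suppose
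that $w_{t_k}\le\varpi$ on $\Omega=\{d(\cdot,t_k)\le-a_k\}$. Near its boundary, this set has
signed distance $d(\cdot,t_k)+a_k$. Let $t\le\ell^2$ and $d(x,t_k+t)\le-a_{k+1}$. Either
$d(x,t_k)+a_k\le-D/2$, or $|d(x,t_k)+a_k|\le D/2$ and
\[
d(x,t_k)+a_k+\theta t\Delta d(x,t_k)\le a_k-a_{k+1}+C\eps^2\ell^2(a_k+D)+C\eps^3\ell^4
\le-4\kappa .
\]
In both cases, for $t\in\tau\N$, Proposition~\ref{prop:one} gives $w_{t_k+t}(x)\le\varpi$.
Induction on $k$ proves the claim at all multiples of $\tau$, and Lemma~\ref{lem:pure}
extends it to the times in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha=b/100$, so that $C\delta_n\le\eps^\alpha$. By $(\mathscr C)$, we have
$|p-\frac12|\ge\tau^{-1}$ at distance at least $\delta_n$ from $\Gamma$. For the second
statement, apply Proposition~\ref{prop:barrier} to the region enclosed by $\Gamma_t$. For
the first, apply it to $1-w^n$ and the region between $\Gamma_t$ and a large sphere moving
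by mean curvature. For unit balls far from $\Gamma$, use instead translates of one large
shrinking ball.
\end{proof}

\subsection{Beyond singularities}

We use Ilmanen's weak set flows \cite{Ilm}, in the form given by Hershkovits and White
\cite{HW}. A \emph{strong barrier} is a smooth family $(\Omega_t)_{t_1\le t\le t_2}$ of
compact regions with $\partial_td>\Delta d$ on $\partial\Omega_t$. A closed set
$Z\subset[0,\infty)\times\R^\dd$ is a \emph{weak set flow} if every strong barrier that is
disjoint from $Z$ at its initial time stays disjoint from $Z$. We need two facts from these
references. Two weak set flows that are disjoint at time $0$, one of them compact at that
time, stay disjoint. The zero set of a viscosity solution of the level set equation is a
weak set flow. In particular $\{\Psi\le-\delta\}$ and $\{\Psi\ge\delta\}$ are weak set
flows, being the zero sets of the solutions $(\Psi+\delta)_+$ and $(\delta-\Psi)_+$.

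\begin{proof}[Proof of Theorem~\ref{thm:level}]
Put $\hat w_t=w^n_{t/\theta}$. Let $O$ be the set of points of $[0,\infty)\times\R^\dd$
that have a neighbourhood, not depending on $n$, in which w.o.p.\ $\hat w\le\varpi$ at all
points with time coordinate at least $\eps$. Let $Z$ be the complement of $O$, a
deterministic closed set. Applying Proposition~\ref{prop:barrier} to small shrinking balls
shows that $Z(0)\subset\{p\ge\frac12\}$.

Let $(\Omega_t)$ be a strong barrier disjoint from $Z(t_1)$. For small $\delta>0$, the
regions $\{d(\cdot,t)\le\delta\}$, continued to time $t_2+\delta$, still form a strong
barrier disjoint from $Z(t_1)$. By compactness, w.o.p.\ $\hat w\le\varpi$ on this enlarged
barrier at all times near $t_1$ that are at least $\eps$. The Markov property at time
$\max(t_1,\eps)$ and Proposition~\ref{prop:barrier} show that the original barrier lies in
$O$. So $Z$ is a weak set flow.

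For each $\delta>0$, the set $\{\Psi_0\le-\delta\}$ is compact and disjoint from $Z(0)$.
Hence $\{\Psi<0\}\subset O$. Now repeat the argument with $1-\hat w$. The corresponding set
$Z(0)$ lies in the compact set $\{p\le\frac12\}$, so $Z$ avoids each $\{\Psi\ge\delta\}$.
Since $\theta\to\sigma^2$, the theorem follows by covering $\mathcal K$ with finitely many
neighbourhoods.
\end{proof}

\subsection{The width of the interface}

When $\eps$ is at least a small negative power of $n$, the noise can be absorbed by a
supersolution of the type used by Fife and McLeod \cite{FM} and Chen \cite{Chen}.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
By symmetry it suffices to bound $w$ from above. Work in rescaled units, and write $d(x,t)$
for $\eps^{-1}d(\eps x,\sigma^2\eps^2t)$, smoothly truncated where $|d|\ge c/\eps$. Let
$t_0=C_0|\log\eps|$ be an integer time by which the flow $\mathsf q_t$ brings
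$\frac12-\gamma\eps$ below $\eps^2$. Choose $\alpha_0$ so small that $s\le\eps^2$ and
$e^{Ct_0}\varsigma\le\eps^3$. By \eqref{speed} and Lemma~\ref{lem:noise}, w.o.p.\
$w_{t_0}\le3\eps^2$ on $\{d\le-C|\log\eps|\}$, within any given set of polynomial size.

Put $\bar v=U_0(d+a(t))+q$, where $q=C_1\eps^2$, $\dot a=C_2\eps^2a$ and
$a(t_0)=C_3|\log\eps|$. For large $C_3$ we have $w_{t_0}\le\bar v_{t_0}$, and $a$ remains
$O(|\log\eps|)$. Taylor's theorem gives
$\cA\bar v+\cN(\bar v)=\sigma^2\Delta\bar v+\nu f(\bar v)+O(s)$. We also have
\[
|\partial_td-\sigma^2\Delta d|\le C\eps^2|d|,\qquad
|d|\,U_0'(d+a)\le aU_0'(d+a)+C,\qquad -\nu f'(U_0)\ge c-CU_0',
\]
the first of these wherever $d$ is untruncated. Elsewhere $U_0'$ and $U_0''$ are negligible.
Therefore
\[
\partial_t\bar v-\cA\bar v-\cN(\bar v)\ge cq-C\eps^2+U_0'\,(\dot a-C\eps^2a-Cq)\ge cq/2,
\]
on choosing $C_1$ and then $C_2$ large. By comparison, if $w_t\le\bar v_t$ then
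$\cS_{t'}w_t\le\bar v_{t+t'}-c'qt'$ for $t'\le1$. The margin $c'q$ absorbs the error in
Lemma~\ref{lem:noise}. Induction over unit times, on sets that shrink by $\tau$ at each
step, shows that w.o.p.\ $w_t\le\bar v_t+O(\varsigma)$ for
$t_0\le t\le T^*/(\sigma\eps)^2$. In particular $w_t\le\frac14$ on
$\{d\le-C|\log\eps|\}$.

Finally, apply the estimate \eqref{decay} to the last $C'|\log\eps|$ units of time, on a
ball of radius $C''|\log\eps|$ around $x$ that lies in this region. For $C'$ and then $C''$
large in terms of $k$, it gives $\E w_t(x)\le\eps^k$.
\end{proof}

\end{document}
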